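\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\title{On the multidimensional cap set problem for dense sets and an application to affine Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every subset of $\F_3^n$ of density $\alpha$ contains an affine subspace with at least $c\,n^{0.611}/\log(2/\alpha)$ points. For fixed $\alpha$ the previous exponent, due to Fox and Pham, was $0.417\ldots$. It follows that the dimension needed to force a monochromatic affine $m$-space in a colouring of $\F_3^n$ with boundedly many colours is $O(6.03^m)$, where the previous base was about $13.901$. The main step is a density increment theorem for lines with codimension $(\log(2/\alpha))^{3+o(1)}$, which we derive from the polynomial Freiman--Ruzsa theorem.
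\end{abstract}

\section{Introduction}
In 2016 Ellenberg and Gijswijt~\cite{EG}, using the method of Croot, Lev and Pach~\cite{CLP}, showed that subsets of $\F_3^n$ without lines have exponentially small density. Fox and Lov\'asz~\cite[Theorem 3]{FL} then obtained a counting version of this result. For a subset $A$ of a finite $\F_3$-vector space $G$, the \emph{line density} of $A$ is the proportion of pairs $(x,y)\in G^2$ such that $x,\,x+y,\,x+2y\in A$.

\begin{theorem}[Fox and Lov\'asz]
\label{FL}
Define $c_3$ by $3^{1-c_3}=\inf_{0<x<1}x^{-2/3}(1+x+x^2)$, and let $\Gamma=1+1/c_3\approx 13.901$. Every subset of $\F_3^n$ of density $\alpha$ has line density at least $\alpha^{\Gamma}$.
\end{theorem}

An \emph{$m$-flat} is an affine subspace of dimension $m$. The \emph{multidimensional cap set problem} asks for the largest size $r(n,m)$ of a subset of $\F_3^n$ containing no $m$-flat. By iterating Theorem~\ref{FL}, Fox and Pham~\cite{FP} proved that
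\begin{equation}
\label{FPbound}
r(n,m)\leq 9\cdot 3^{n(1-\Gamma^{-m})};
\end{equation}
see Frederickson and Yepremyan~\cite{FY} for this uniform version. Random sets show that $\Gamma$ cannot be replaced by a number less than $3$, and Fox and Pham asked whether $3$ is the correct constant.

The gap is already present for sets of fixed density. By~\eqref{FPbound} such a set contains a flat with $\gg n^{\tau}$ points, where $\tau=\log 3/\log\Gamma=0.417\ldots$, while the flats in a random set of density $1/2$ have $O(n\log n)$ points. As far as we know, the exponent $\tau$ has not been improved. Our main result is the following.

\begin{theorem}
\label{main}
Let $\theta=(1+2\tau)/3=0.6116\ldots$. For every $\eps>0$ there is $c>0$ such that every subset of $\F_3^n$ of density $\alpha>0$ contains a flat with at least $c\,n^{\theta-\eps}/\log(2/\alpha)$ points. In particular
$$r(n,m)\leq 2\cdot 3^n\exp\left(-c\,n^{\theta-\eps}\,3^{-m}\right).$$
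\end{theorem}

Since $3^{1/\theta}=6.027\ldots$ and $1/\theta<2$, we can apply this to the largest class of a colouring and obtain a new bound for affine Ramsey numbers. The bound that follows from~\eqref{FPbound} has $\Gamma^m$ in place of $6.03^m$.

\begin{corollary}
There is an absolute constant $C$ such that if $n\geq C(\log 2r)^2\,6.03^m$, then every $r$-colouring of $\F_3^n$ has a monochromatic $m$-flat.
\end{corollary}

This is only a partial answer to the question of Fox and Pham. We do not reach the constant $3$. Moreover, Theorem~\ref{main} improves on~\eqref{FPbound} for densities $\alpha\geq\exp(-n^{1/3-\eps})$, but not when $m$ is fixed and $n$ tends to infinity.

Fox and Pham observed that one would get the constant $3$ if one could always find a direction in which the density of lines is close to $\alpha^3$. Green~\cite{Green} proved that such directions exist when $n$ is large, but in general his theorem requires tower-type bounds~\cite{FP}. However, when looking for a flat we are free to pass to an affine subspace first, and the codimensions lost in successive steps add up instead of multiplying. So what we need is a local counting theorem with as small a codimension as possible.

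\begin{theorem}
\label{local}
For every $\eps>0$ there is $C$ such that the following holds. If $A\subseteq\F_3^n$ has density $\alpha>0$, then there is an affine subspace of codimension at most $C(\log(2/\alpha))^{3+\eps}$ in which $A$ has density $\alpha_1\geq\alpha$ and line density at least $\alpha_1^3/2$.
\end{theorem}

The first statement of this type with a polylogarithmic codimension is due to Kelley and Meka~\cite{KM}. The exponent was lowered by Bloom and Sisask~\cite{BS2} and then by Raghavan~\cite[Proposition 3.1]{Rag}, whose result gives $5$ in place of $3+\eps$. Used in our argument, it would give Theorem~\ref{main} with the exponent $0.533\ldots$. These proofs rely on almost-periodicity. We keep their first steps and replace almost-periodicity by an inverse theorem for convolutions, Theorem~\ref{inverse}.

We prove Theorem~\ref{local} in Section~\ref{sec:local} and deduce Theorem~\ref{main} in Section~\ref{sec:flats}. Apart from standard facts about entropy, the only results we use without proof are Theorem~\ref{FL} and Theorem~\ref{PFR} below.

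\section{Proof of Theorem~\ref{local}}
\label{sec:local}
We follow the density increment strategy. A set with few lines correlates with a convolution, and we show that such a correlation forces increased density on a coset of a large subspace.

Throughout, $G$ is a finite $\F_3$-vector space and logarithms are natural. For a subspace $V\leq G$ we write $c(V)=\log|G/V|$, and $\pi_V:G\to G/V$ is the quotient map. Inner products and norms are taken with respect to the uniform probability measure. A \emph{density} is a non-negative function of mean $1$, and $\mu_A$ is the density proportional to $1_A$. We set
$$f*g(x)=\E_y f(x-y)g(y),\qquad f\circ g(x)=\E_y f(x+y)g(y),$$
so that $\langle f,g*h\rangle=\langle f\circ h,g\rangle$. For $t\in G^r$ let $f_t(x)=\prod_{i=1}^r f(x+t_i)$. Expanding the products gives, for $f,g\geq0$, the identities behind the sifting method of~\cite{KM} (see also~\cite{BS1,Rag}):
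\begin{equation}
\label{sift}
(f\circ g)^r=\E_t\, f_t\circ g_t,\qquad (f*g)^r=\E_t\, f_t*g_{-t},\qquad \E_t\|f_t\|_1=\|f\|_1^r .
\end{equation}

\subsection{Entropy and subspaces}
All random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information. If $X$ takes values in $G$ and $V\leq G$, we define the \emph{deficits}
$$D(X)=\log|G|-H(X),\quad D(X\,|\,W)=\log|G|-H(X\,|\,W),\quad D_V(X)=\log|V|-H(X\,|\,\pi_VX).$$
They are non-negative, and further conditioning can only increase them. The goal of this subsection is the following proposition.

\begin{proposition}
\label{diff}
For every $\eta>0$ there is $C(\eta)$ such that the following holds. If $X,X'$ are independent and identically distributed in $G$, then there is $V\leq G$ with
$$c(V)\leq C(\eta)D(X)\qquad\text{and}\qquad D_V(X-X')\leq\eta D(X).$$
\end{proposition}

This is a counterpart, for variables of nearly full entropy, of a theorem of Cohen and Zakharov~\cite{CZ} on moderate doubling in $\F_2^n$. Comparing sums with their fibres is the method of Gowers, Green, Manners and Tao~\cite{GGMT1}, and the operations $\pm$ below are those of Ar{\i}kan's channel polarization~\cite{Arikan}.

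Recall that the Ruzsa distance is $d[X;Y]=H(X-Y)-\frac12H(X)-\frac12H(Y)$, computed with independent copies, and that it is symmetric and satisfies the triangle inequality. We need the entropy form of the polynomial Freiman--Ruzsa theorem~\cite{GGMT2}.

\begin{theorem}[Gowers, Green, Manners and Tao]
\label{PFR}
There is an absolute constant $C_0$ such that for every random variable $X$ in $\F_3^n$ there is a subspace $V$ with $d[X;U_V]\leq C_0\,d[X;X]$, where $U_V$ is uniform on $V$.
\end{theorem}

\begin{definition}
A \emph{source} on $G$ is a pair of random variables, written $\bX=(X\,|\,W)$, with $X$ in $G$. We put $D(\bX)=D(X\,|\,W)$. The source is \emph{symmetric} if $(-X,\sigma(W))$ has the same law as $(X,W)$ for some bijection $\sigma$. For $V\leq G$ we fix a linear projection $\rho:G\to V$ and define sources on $G/V$ and on $V$ by
$$\pi_V\bX=(\pi_VX\,|\,W),\qquad \bX|_V=(\rho X\,|\,\pi_VX,W).$$
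We say that $\bX$ is \emph{$\lambda$-regular} if $D(\pi_V\bX)\leq\lambda c(V)$ for every $V\leq G$.
\end{definition}

The chain rule gives $D(\bX)=D(\pi_V\bX)+D(\bX|_V)$. For sources $\bY_i=(Y_i\,|\,W_i)$, always taken to be independent, we define
\begin{align*}
\bY_1+\bY_2&=(Y_1+Y_2\,|\,W_1,W_2),\\
\bY_1\,\|\cdots\|\,\bY_r&=(Y_1\,|\,Y_1-Y_2,\dots,Y_1-Y_r,W_1,\dots,W_r).
\end{align*}
We write $\bY^{\|r}$ for $\bY\|\cdots\|\bY$ with $r$ copies, and $\bY^-=\bY+\bY$, $\bY^+=\bY\|\bY$. Note that $(\bY^{\|r})^+$ and $\bY^{\|2r}$ have the same deficit, since they condition on the same information, and that $D(\bY+\bZ)\leq D(\bY)$.

\begin{lemma}
\label{three}
Let $\bY$ and $\bZ$ be symmetric sources on $G$. Then
\begin{enumerate}
\item[(a)] $D(\bY+\bZ)+D(\bY\|\bZ)=D(\bY)+D(\bZ)$;
\item[(b)] $D((\bY^-)^+)\leq D((\bY^+)^-)$;
\item[(c)] $D(\bZ^{\|r})\leq D(\bY)+r\big(D(\bZ)-D(\bY+\bZ)\big)$ for all $r\geq1$.
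\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the chain rule for the pair $(Y-Z,Y)$, since by symmetry $Y-Z$ and $Y+Z$ have the same conditional deficit. In (b), both sides are deficits of $Y_1+Y_2$. Apart from the $W_i$, on the left we condition on $Y_1+Y_2-Y_3-Y_4$, and on the right on both $Y_1-Y_3$ and $Y_2-Y_4$.

For (c), let $(Y_0\,|\,W_0)$ be a copy of $\bY$ and let $(Y_i\,|\,W_i)$, $1\leq i\leq r$, be copies of $\bZ$. Let $U$ be uniform on $G$ and independent of them, and set $O_i=(U+Y_i,W_i)$. The mutual information between $U$ and any collection of the $O_i$ is the deficit of the $\|$-product of the corresponding sources. The $O_i$ are independent given $U$, so
$$I(U;O_1,\dots,O_r)\leq I(U;O_0)+\sum_{i=1}^rI(U;O_i\,|\,O_0)=D(\bY)+r\big(D(\bY\|\bZ)-D(\bY)\big).$$
We conclude using (a).
\end{proof}

Take $N$ independent copies $(X_i,W_i)$ of $\bX$, and write $\vec X$ and $\vec W$ for the two $N$-tuples. A source is \emph{$N$-derived} from $\bX$ if it has the form
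$$\big(\ell_0(\vec X)\,|\,\ell_1(\vec X),\dots,\ell_r(\vec X),\vec W\big)$$
for linearly independent linear forms $\ell_0,\dots,\ell_r$ on $\F_3^N$. The class of derived sources is closed under $+$ and $\|$. If $\bX$ is symmetric, then so are its restrictions and its derived sources.

\begin{lemma}
\label{regular}
For every $N$ there is $C_N$ with the following property. For every source $\bX$ and every $\lambda>0$ there is $V\leq G$ with $c(V)\leq C_ND(\bX)/\lambda$ such that all the sources $N$-derived from $\bX|_V$ are $\lambda$-regular.
\end{lemma}

\begin{proof}
For each independent tuple $\ell=(\ell_1,\dots,\ell_r)$ with $0\leq r<N$, set
$$\Phi_\ell(V)=(N-r)c(V)-H(\pi_V\vec X\,|\,\ell(\vec X),\vec W).$$
Then $\Phi_\ell(G)=0$ and $\Phi_\ell(\{0\})\leq ND(\bX)$. For $V'\leq V$ we have
$$\Phi_\ell(V')-\Phi_\ell(V)=(N-r)\log|V/V'|-H\big(\pi_{V'}\rho\vec X\,|\,\ell(\rho\vec X),\pi_V\vec X,\vec W\big).$$
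Let $\bY$ be the source derived from $\bX|_V$ by the forms $\ell_0,\ell_1,\dots,\ell_r$. Given $\ell(\rho\vec X)$, the tuple $\pi_{V'}\rho\vec X$ is determined by $\pi_{V'}\ell_0(\rho\vec X)$ and $N-r-1$ further elements of $V/V'$. Hence
\begin{equation}
\label{increment}
\Phi_\ell(V')-\Phi_\ell(V)\geq D(\pi_{V'}\bY)\geq0.
\end{equation}
In particular $0\leq\Phi_\ell\leq ND(\bX)$. Now choose $V$ maximising $\sum_\ell\Phi_\ell(V)-\lambda c(V)$. Comparison with $G$ gives the bound on $c(V)$. Comparison with $V'$, together with~\eqref{increment}, gives $D(\pi_{V'}\bY)\leq\lambda\log|V/V'|$.
\end{proof}

Let $\kappa(\lambda)\in[0,1]$ be the least number such that $D(\bX^-)\leq\kappa(\lambda)D(\bX)$ for all symmetric $\lambda$-regular sources on all spaces $G$. It is a non-decreasing function of $\lambda$, so it has a limit $\kappa$ as $\lambda\to0$.

\begin{lemma}
\label{zero}
We have $\kappa=0$.
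\end{lemma}

\begin{proof}
We first show that $\kappa<1$. Let $\bX$ be symmetric and $\frac12$-regular, let $X_w$ denote $X$ conditioned on $W=w$, and put $\Delta=D(\bX)-D(\bX^-)$. By symmetry $\E_{w,w'}d[X_w;X_{w'}]=\Delta$, where $w,w'$ are independent copies of $W$. Fix $w'$ with $\E_wd[X_w;X_{w'}]\leq\Delta$. The triangle inequality gives $d[X_{w'};X_{w'}]\leq2\Delta$. So by Theorem~\ref{PFR} and the triangle inequality there is $V$ with
$$(1+2C_0)\Delta\geq\E_wd[X_w;U_V]=\tfrac12D(\bX)+\tfrac12c(V)-D(\pi_V\bX)\geq\tfrac12D(\bX).$$
Thus $\kappa\leq1-1/(2+4C_0)$.

Now suppose that $0<\kappa<1$. For large $N$, take a symmetric $(N^2C_N)^{-1}$-regular source $\bX$ with $D(\bX^-)>(\kappa-1/N)D(\bX)$. Apply Lemma~\ref{regular} with $\lambda=1/N$ and put $\bX_N=\bX|_V$. Then $D(\pi_V\bX)\leq D(\bX)/N$, so $0<D(\bX_N)\leq D(\bX)$ and
$$D(\bX_N^-)\geq D((\bX^-)|_V)\geq D(\bX^-)-D(\pi_V\bX)\geq(\kappa-2/N)D(\bX).$$
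Each of the countably many ways of forming a derived source gives a sequence $\bY=(\bY_N)$, with $\bY_N$ derived from $\bX_N$. From now on $\bX$ denotes the sequence $(\bX_N)$. The ratios $D(\bY_N)/D(\bX_N)$ are bounded for each $\bY$, so along a subsequence they all converge, to limits $\delta(\bY)$. Since $\bY_N$ is $1/N$-regular for large $N$, we have
\begin{equation}
\label{limit}
\delta(\bX)=1,\qquad\delta(\bX^-)=\kappa,\qquad\delta(\bY^-)\leq\kappa\,\delta(\bY),\qquad\delta(\bY^+)\geq(2-\kappa)\delta(\bY)
\end{equation}
for every derived $\bY$. The last inequality comes from Lemma~\ref{three}(a).

Suppose that $\delta(\bY^-)=\kappa\delta(\bY)$. By parts (a) and (b) of Lemma~\ref{three},
$$2\delta(\bY^-)-\delta((\bY^-)^-)=\delta((\bY^-)^+)\leq\delta((\bY^+)^-)\leq\kappa\,\delta(\bY^+)=(2-\kappa)\delta(\bY^-).$$
Together with~\eqref{limit}, this shows that $\delta((\bY^-)^-)=\kappa\delta(\bY^-)$. Let $\delta_m$ be the value of $\delta$ on the sum of $m$ copies of $\bX$. Then $\delta_m$ is non-increasing, and by induction $\delta_{2^i}=\kappa^i$. So for each $i$ there is $m\in[2^i,2^{i+1})$ with
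$$\delta_m\geq\kappa^{i+1}\qquad\text{and}\qquad\delta_m-\delta_{m+1}\leq(\kappa/2)^i.$$
Apply Lemma~\ref{three}(c) with $\bY=\bX$, with $\bZ$ the sum of $m$ copies of $\bX$, and with $r=2^l$. By~\eqref{limit} we get
$$(2-\kappa)^l\kappa^{i+1}\leq1+2^l(\kappa/2)^i.$$
Write $\kappa=2^{1-x}$ with $x>1$, and take $l=\lfloor ix\rfloor$, so that the right-hand side is at most $2$. Letting $i\to\infty$ gives $(2-\kappa)^x\kappa\leq1$, which rearranges to
$$u(x):=2^{-x}+2^{-1/x}\geq1.$$
But $u(1)=1=\lim_{x\to\infty}u(x)$, and $u'(x)$ has the sign of $v(x)=(x-1/x)\log2-2\log x$. We have $v(1)=0$ and $v(x)\to\infty$. Also $x^2v'(x)=(x^2+1)\log2-2x$ is negative at $1$ and has exactly one zero in $(1,\infty)$. Hence $v$ is first negative and then positive on $(1,\infty)$, so $u<1$ there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diff}]
By Lemma~\ref{zero} we can choose $\lambda$ with $\kappa(\lambda)\leq\eta/2$. Let $\sigma$ be a uniform sign independent of $X$. The source $\bX=(\sigma X\,|\,\sigma)$ is symmetric and has deficit $D(X)$. Lemma~\ref{regular} with $N=1$ gives $V$ with $c(V)\leq C_1D(X)/\lambda$ such that $\bX|_V$ is $\lambda$-regular. Two independent signs differ with probability $1/2$, so
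$$\tfrac12D_V(X-X')\leq D((\bX|_V)^-)\leq\tfrac12\eta D(X).\qedhere$$
\end{proof}

\subsection{An inverse theorem for convolutions}
We now show that a function with no density increment cannot correlate with a convolution. The following notion is a variant of the one used in~\cite{KM}.

\begin{definition}
Let $\lambda>0$. A function $f:G\to[0,\infty)$ is \emph{$\lambda$-spread} if for every $V\leq G$ its average on each coset of $V$ is at most $e^{\lambda c(V)}$.
\end{definition}

A spread function has $\|f\|_1\leq1$. If $f$ and $f'$ are $\lambda$-spread on $G$ and $G'$, then $f(x)f'(x')$ is $\lambda$-spread on $G\times G'$. Indeed, a coset of $V\leq G\times G'$ projects onto a coset of some $V_1\leq G$, its fibres are cosets of some $V_2\leq G'$, and $c(V)=c(V_1)+c(V_2)$.

\begin{theorem}
\label{inverse}
For every $0<\eps\leq1/2$ there is $K_\eps$ such that the following holds. Let $f\leq e^a$ be $\lambda$-spread, let $g\leq e^b$ and $h\leq e^s$ be densities, and suppose that $\langle f,g*h\rangle\geq e^k$ with $k>0$. Then
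$$k\leq K_\eps\,\lambda s\left(\frac bk\right)^2\left(\frac ak\right)^{\eps}.$$
\end{theorem}

The proof passes to a subspace twice, each time through the next lemma.

\begin{lemma}
\label{localise}
Let $f\leq e^a$ be $\lambda$-spread on $G$, let $h\leq e^s$ be a density on $G$, and let $g\leq e^b$ be a density on $V\leq G$. Suppose that $k\geq4$, that $\lambda c(V)\leq k/4$, and that for some $y\in G$
$$\E_{v\in V,\,z\in G}\,f(y+v+z)g(v)h(z)\geq e^k.$$
Then there are a $\lambda$-spread function $f'\leq e^a$ and a density $h'\leq e^{s+\min(a,b)}$, both on $V$, such that $\langle f',g*h'\rangle\geq e^{k/2}$.
\end{lemma}

\begin{proof}
For $z\in G$ let $\omega(z)$ be the average of $h$ on $z+V$. When $\omega(z)>0$, define functions on $V$ by $h^z(v)=h(z+v)/\omega(z)$ and $f^z(v)=e^{-\lambda c(V)}f(y+z+v)$. Then $f^z$ is $\lambda$-spread on $V$, and the hypothesis gives
$$\E_z\,\omega(z)\langle f^z,g*h^z\rangle\geq e^{3k/4}.$$
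Each inner product is at most $e^{\min(a,b)}$, so the $z$ with $\omega(z)\leq e^{-\min(a,b)}$ contribute at most $1$. Since $\E\omega=1$, one of the other $z$ has inner product at least $e^{3k/4}-1\geq e^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
Call $(a,b,s,k,\lambda)$ \emph{admissible} if there are $G,f,g,h$ satisfying the hypotheses, and define its \emph{quality} by
$$Q=\frac{k}{\lambda s}\left(\frac kb\right)^2\left(\frac ka\right)^\eps.$$
Admissible tuples satisfy $k\leq\min(a,b,s)$, so $Q\leq k/(\lambda s)\leq1/\lambda$. Fix $\lambda_0>0$ and let $K<\infty$ be the supremum of $Q$ over admissible tuples with $\lambda\geq\lambda_0$. It is enough to bound $K$ in terms of $\eps$ alone. So we assume that $K$ is large in terms of $\eps$, and we construct a tuple with $\lambda\geq\lambda_0$ and quality at least $2K$.

Start from a tuple of quality at least $K/2$. Exchanging $g$ and $h$ if necessary, which does not decrease $Q$, we may assume that $b\leq s$. Taking tensor powers multiplies $a,b,s,k$ by the same integer and preserves $\lambda$ and $Q$. So we may also assume that $k$ is large compared with all the constants below.

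Let $F=f\circ h$. There is $u\geq0$ such that the set $B=\{F\geq e^{k/2+u}\}$ has density at least $e^{-b-2u}$, for otherwise
$$\langle F,g\rangle\leq e^{k/2}+\int_0^\infty e^{k/2+u}e^{-2u}\,du=2e^{k/2}<e^k.$$
Replace $g$, $b$, $k$ by $\mu_B$, $b+2u$, $k/2+u$. The new values of $k$ and $k/b$ are at least half the old ones, and $u\leq s$. We now have
\begin{equation}
\label{setup}
F\geq e^k\text{ on }B,\qquad\mu_B\leq e^b,\qquad b\leq3s,\qquad Q\geq K/32.
\end{equation}
It remains to find a tuple of quality at least $64Q$. Choose integers $r$ and $M$, depending only on $\eps$, such that $(r/4)^\eps\geq2^{15}$ and $M^\eps\geq2^{18}r^2$.

\medskip
\emph{Case 1: $\max(a,b)\geq Mk$.} In this case we multiply $b$, $s$ and $k$ by about $r$ while keeping $a$ fixed.

Let $\lambda'=4\lambda b/k\geq\lambda_0$. Choose a coset $y+V$ maximising $\beta e^{-\lambda'c(V)}$, where $\beta$ is the density of $B$ in $y+V$. Comparison with $G$ shows that $\beta\geq e^{-b}$ and $\lambda'c(V)\leq b$, that is, $\lambda c(V)\leq k/4$. By maximality the density $g'(v)=1_B(y+v)/\beta\leq e^b$ is $\lambda'$-spread on $V$. By~\eqref{setup} and Lemma~\ref{localise}, there are a $\lambda$-spread $f'\leq e^a$ and a density $h'\leq e^{4s}$ on $V$ such that
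$$\langle f',\varphi\rangle\geq e^{k/2},\qquad\text{where }\varphi=g'*h'.$$

Suppose that for some $u\geq k/8$ the set $R=\{\varphi\geq e^u\}$ has density at least $e^{-2ru}$ in $V$. With $h''(v)=h'(-v)$ we have $\langle g',\mu_R*h''\rangle=\langle\varphi,\mu_R\rangle\geq e^u$. So the tuple $(b,2ru,4s,u,\lambda')$ is admissible, and its quality is
$$\frac{k\,u^{1+\eps}}{64r^2\lambda s\,b^{1+\eps}}\geq\frac{Q}{2^{12}r^2}\left(\frac bk\right)^{1-\eps}\left(\frac ak\right)^\eps\geq\frac{M^\eps Q}{2^{12}r^2}\geq64Q,$$
as required. We may therefore assume that there is no such $u$, and then
$$\E\varphi^r\leq e^{rk/8}+\int_{k/8}^\infty re^{ru}e^{-2ru}\,du\leq2e^{rk/8}.$$
On the other hand $\langle f',\varphi^r\rangle\geq e^{rk/2}$ by H\"older's inequality, since $\|f'\|_1\leq1$.

For $t\in V^r$ put $\beta_t=\|g'_t\|_1$ and $\sigma_t=\|h'_{-t}\|_1$. By~\eqref{sift},
$$\E_t\langle f',g'_t*h'_{-t}\rangle\geq e^{rk/2},\qquad\E_t\beta_t\sigma_t\leq2e^{rk/8},\qquad\E_t\sigma_t=1,$$
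and the Cauchy--Schwarz inequality gives $\E_t\beta_t^{1/2}\sigma_t\leq2e^{rk/8}$. As $k$ is large, there is $t$ with
$$\langle f',g'_t*h'_{-t}\rangle\geq1+e^{rk/4}\sigma_t\big(\beta_t+\beta_t^{1/2}\big).$$
The left-hand side is positive and at most $e^{rb}\sigma_t$, so $\beta_t>0$ and $\sigma_t\geq e^{-rb}\geq e^{-3rs}$. Let $w=\max(0,-\frac12\log\beta_t)$. The functions $f'$, $g'_t/\beta_t$ and $h'_{-t}/\sigma_t$ show that
$$(a,\ rb+2w,\ 8rs,\ rk/4+w,\ \lambda)$$
is admissible. Since $(rb+2w)/(rk/4+w)\leq4b/k$, its quality is at least $2^{-9}(r/4)^\eps Q\geq64Q$.

\medskip
\emph{Case 2: $a,b\leq Mk$.} In this case we use Proposition~\ref{diff} to make $s$ much smaller.

Let $q=2M+2$ and $\Omega=\E F^q\geq e^{qk-b}\geq1$. Let $(W_0,X,Z)$ be a random element of $G^q\times G\times G$ with density $f_t(x)h_t(z)/\Omega$ at the point $(t,x,z)$. Then $X$ and $Z$ are independent given $W_0$, and by~\eqref{sift} the variable $Y=X-Z$ has density $F^q/\Omega$. Setting $S=\{F\geq e^{k/2}\}$, we get
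\begin{equation}
\label{inS}
\Prob(Y\notin S)\leq e^{qk/2}/\Omega\leq e^{-k}.
\end{equation}
The variable $W_0$ has density $\|f_t\|_1\|h_t\|_1/\Omega$, so by~\eqref{sift} the expectations of $1/\|f_{W_0}\|_1$ and $1/\|h_{W_0}\|_1$ are at most $1$. Given $W_0=t$, the densities of $X$ and $Z$ are $f_t/\|f_t\|_1$ and $h_t/\|h_t\|_1$. Jensen's inequality now gives
$$D(X\,|\,W_0)\leq qa\leq qMk,\qquad D(Z\,|\,W_0)\leq qs.$$

The next step is an entropy version of an argument of Sanders~\cite{Sanders}, which is based on an inclusion of Katz and Koester~\cite{KK}. Having defined $W_i$, let $Z_i$ be a copy of $Z$ conditioned on $W_i$, independent of $(X,Z)$ given $W_i$, and put $W_{i+1}=(W_i,Z-Z_i)$. By induction $X$, $Z$ and $Z_i$ are independent given $W_i$, and the law of $X$ given $W_i$ depends only on $W_0$. Therefore
$$0\leq D(Y\,|\,W_i)\leq D(X\,|\,W_0)\leq qMk,\qquad D(Z\,|\,W_{i+1})\leq2D(Z\,|\,W_i).$$
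Let $j=100qM$. Since $D(Y\,|\,W_{i+1})-D(Y\,|\,W_i)=I(Y;Z-Z_i\,|\,W_i)$, there is $i<j$ such that $W=W_i$ and $T=Z-Z_i$ satisfy
$$I(Y;T\,|\,W)\leq k/100,\qquad D(Z\,|\,W)\leq s_1:=2^jqs.$$
Note that $Y+T=X-Z_i$ has the same law as $Y$.

Let $\eta>0$ be a constant depending only on $M$, to be chosen at the end. For each value of $W$, apply Proposition~\ref{diff} to the conditional law of $Z$. This gives a subspace $V=V(W)$ with $\E\,c(V)\leq C(\eta)s_1$. Let $W'=(W,T+V)$. Given $W'$, let $p$ be the density of $(Y,T)$ on $G\times(T+V)$, and let $p_1$ and $p_2$ be its marginals. Since $W'$ determines $W$ and is determined by $(W,T)=W_{i+1}$, we have
$$\E\log p_1(Y)\leq qMk,\qquad\E\log p_2(T)\leq\eta s_1,\qquad\E\log\frac{p(Y,T)}{p_1(Y)p_2(T)}=I(Y;T\,|\,W')\leq\frac k{100}.$$
Each of these three logarithms $\xi$ satisfies $\E e^{-\xi}\leq1$. Hence $\E\max(\xi,0)\leq\E\xi+1$, and so $\Prob(\xi>10\,\E\xi+10)\leq1/10$. Using also~\eqref{inS} and Markov's inequality for $c(V)$, we see that with probability at least $1/2$ all of the following hold:
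\begin{gather*}
Y+T\in S,\qquad c(V)\leq10C(\eta)s_1,\qquad p(Y,T)\leq e^{k/10+10}p_1(Y)p_2(T),\\
p_1(Y)\leq e^{10qMk+10},\qquad p_2(T)\leq e^{10\eta s_1+10}.
\end{gather*}
Fix a value of $W'$ for which this event has conditional probability at least $1/2$. Set $p_1$ and $p_2$ to zero where the last two bounds fail. This leaves at least half of the mass of each. After normalising, and because $s\geq k$ is large, we obtain densities $\tilde p_1\leq e^{11qMk}$ on $G$ and $\tilde p_2\leq e^{11\eta s_1}$ on a coset of $V$. With $v$ ranging over this coset, they satisfy
$$\E_{y,v}\,1_S(y+v)\tilde p_1(y)\tilde p_2(v)\geq\tfrac12e^{-k/10-10}\geq e^{-k/4}.$$
By the definition of $S$,
$$\E_{v,z}\,f(v+z)\,\tilde p_2(v)\,(\tilde p_1*h)(z)=\E_{y,v}\,F(y+v)\tilde p_1(y)\tilde p_2(v)\geq e^{k/4}.$$
We have $\lambda s\leq k/Q\leq32k/K$. So if $K$ is large enough in terms of $M$ and $\eta$, then $\lambda c(V)\leq k/16$. We apply Lemma~\ref{localise} with $k/4$ in place of $k$, to a translate of $\tilde p_2$ and to the density $\tilde p_1*h\leq e^{11qMk}$. Since $a\leq Mk$, we find that
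$$(a,\ 12qMk,\ 11\eta s_1,\ k/8,\ \lambda)$$
is admissible. Its quality is at least $c_Mk/(\eta\lambda s)\geq c_MQ/\eta$, where $c_M>0$ depends only on $M$. We choose $\eta=c_M/64$, and the proof is complete.
\end{proof}

\subsection{Obtaining a large correlation}
Next we check that a set with few lines has a correlation of the kind considered in Theorem~\ref{inverse}. Apart from its last paragraph, the argument is that of Kelley and Meka~\cite{KM}; see also~\cite{BS1}.

\begin{lemma}
\label{correlation}
Let $A\subseteq G$ have density $\alpha>0$ and line density less than $\alpha^3/2$, and let $L\geq\log(2/\alpha)$. Then there are $k\geq1/50$ and densities $g\leq e^{100k}$ and $h\leq e^{O(L^2)}$ such that $\langle\mu_A,g*h\rangle\geq e^k$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_A$, $u=\mu*\mu-1$ and $w=\mu\circ\mu$. Three points form a (possibly trivial) line exactly when their sum is zero, so $|\langle u,\mu_{-A}\rangle|>1/2$. Let $p=O(L)$ be a positive even integer with $\alpha^{-1/p}\leq2$. By H\"older's inequality $\|u\|_p\geq1/4$. The Fourier coefficients of $w-1$ are the absolute values of those of $u$, so $\E(w-1)^i\geq|\E u^i|$ for all $i\geq0$. With $r=8p$ we get
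$$\E w^r\geq\binom{8p}p4^{-p}\geq2^p,\qquad\text{and hence}\qquad\E w^{r+1}\geq2^{1/8}\,\E w^r\geq1.08\,\E w^r+0.01.$$
By~\eqref{sift} there is $t\in G^r$ with
$$\langle w,\mu_t\circ\mu_t\rangle\geq1.08\|\mu_t\|_1^2+0.01.$$
Since $w\leq1/\alpha$, this forces $\|\mu_t\|_1^2\geq\alpha/100$. So the density $h=\mu_t/\|\mu_t\|_1$ is at most $10\alpha^{-r-1}=e^{O(L^2)}$. By Parseval's identity, $F=\mu\circ h$ satisfies $\E F^2=\langle w,h\circ h\rangle\geq1.08$.

There is $k\geq1/50$ for which $B=\{F\geq e^k\}$ has density at least $e^{-100k}$, since otherwise
$$\E F^2\leq e^{1/25}+\int_{1/50}^\infty2e^{2k}e^{-100k}\,dk<1.08.$$
We take $g=\mu_B$.
\end{proof}

\subsection{The final bound}
\begin{proof}[Proof of Theorem~\ref{local}]
We may assume that $\eps\leq1/2$. Let $L=\log(2/\alpha)$ and $\lambda=c_\eps L^{-2-\eps}$, where $c_\eps>0$ is small. Choose a coset $x+V$ maximising $\alpha_1e^{-\lambda c(V)}$, where $\alpha_1$ is the density of $A$ in $x+V$. Comparison with the whole space gives $\alpha_1\geq\alpha$ and
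$$c(V)\leq L/\lambda=L^{3+\eps}/c_\eps.$$
Let $A_1=(A-x)\cap V$. By maximality, the density $\mu_{A_1}\leq e^L$ is $\lambda$-spread on $V$.

If the line density of $A_1$ were less than $\alpha_1^3/2$, then Lemma~\ref{correlation} and Theorem~\ref{inverse} would give
$$\tfrac1{50}\leq K_\eps\,\lambda\cdot O(L^2)\cdot100^2\,(50L)^\eps=O(K_\eps c_\eps).$$
This is false when $c_\eps$ is small enough.
\end{proof}

\section{The improvement in Fox and Pham's theorem}
\label{sec:flats}
As in~\cite{FP}, we build a flat one direction at a time. We use Theorem~\ref{local} for as long as we can afford its codimension, and Theorem~\ref{FL} afterwards.

For a set $A$ of density $\alpha>0$ in $G$, write $L(A)=\log(2/\alpha)$. We call $A'\subseteq G'$ a \emph{successor} of $A\subseteq G$ if there are a coset $x+V$ in $G$ and a non-zero $y\in V$ such that $G'=V/\langle y\rangle$ and
$$A'=\{v+\langle y\rangle:\ v\in V,\ x+v+\langle y\rangle\subseteq A\}.$$
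An $m$-flat in $A'$ lifts to an $(m+1)$-flat in $A$.

\begin{lemma}
\label{step}
Let $\gamma>3$. There is $C_\gamma$ such that the following holds whenever $A\subseteq G$ and $L(A)\leq\ell$.
\begin{enumerate}
\item[(a)] If $\dim G\geq C_\gamma\ell^\gamma$, then $A$ has a successor with $\dim G'\geq\dim G-C_\gamma\ell^\gamma$ and $L(A')\leq3\ell$.
\item[(b)] If $\dim G\geq\Gamma\ell$, then $A$ has a successor with $\dim G'=\dim G-1$ and $L(A')\leq\Gamma\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $x+V$ be given by Theorem~\ref{local} with $\eps=\gamma-3$. If $C_\gamma$ is large enough, then $\dim V\geq\dim G-C_\gamma\ell^\gamma+2\ell+1$. In particular $|V|\geq4/\alpha_1^2$, so the trivial lines contribute $\alpha_1/|V|\leq\alpha_1^3/4$ to the line density. By averaging, some non-zero $y\in V$ gives a successor of density $\alpha'\geq\alpha^3/4$. Then $2/\alpha'\leq(2/\alpha)^3$.

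For (b) we take $V=G$. Since $|G|\geq2\alpha^{-\Gamma}$, the trivial lines contribute at most $\alpha^\Gamma/2$. By Theorem~\ref{FL} some successor has density $\alpha'\geq\alpha^\Gamma/2$, and then $2/\alpha'\leq(2/\alpha)^\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\theta=\tau+(1-\tau)/3$, we can fix $\gamma>3$ with $\tau+(1-\tau)/\gamma\geq\theta-\eps$. Let $L=L(A)$. If $L>n/4$, then a single point is a large enough flat, so assume that $L\leq n/4$. Choose $0<c_1\leq1/4$ with $C_\gamma c_1^\gamma\leq1/2$, and put
$$\ell=\max\big(L,\,c_1n^{1/\gamma}\big)\leq\frac n4,\qquad m_1=\left\lfloor\log_3\frac\ell L\right\rfloor,\qquad m_2=\left\lfloor\log_\Gamma\frac n{4\ell}\right\rfloor.$$

We first apply Lemma~\ref{step}(a) $m_1$ times. If $m_1\geq1$ then $\ell=c_1n^{1/\gamma}$, and the total loss of dimension is at most
$$\sum_{i<m_1}C_\gamma(3^iL)^\gamma\leq C_\gamma\ell^\gamma\leq n/2.$$
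So all these steps are possible, and we reach a set $A'$ with $L(A')\leq\ell$ in a space of dimension at least $n/2$.

We then apply Lemma~\ref{step}(b) $m_2$ times. As $\ell\geq\log2$, we have $m_2\leq\Gamma^{m_2}\ell\leq n/4$. The dimension therefore stays at least $n/4\geq\Gamma^{m_2}\ell$, and these steps are possible too.

The last set is non-empty, so $A$ contains a flat of dimension $m_1+m_2$. Its number of points is
$$3^{m_1+m_2}\geq\frac19\cdot\frac\ell L\left(\frac n{4\ell}\right)^\tau\geq\frac{c\,n^{\tau+(1-\tau)/\gamma}}{L}\geq\frac{c\,n^{\theta-\eps}}L.$$
Finally, if $A$ contains no $m$-flat then this number is less than $3^m$, which gives the bound on $r(n,m)$.
\end{proof}

\section{Conclusion}
A subset of $\F_3^n$ of fixed density contains a flat with at least $n^{0.6116-o(1)}$ points. For such sets the exponential constant in the multidimensional cap set problem therefore lies between $3$ and $6.03$.

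The argument of Section~\ref{sec:flats} turns a version of Theorem~\ref{local} with any exponent $\gamma\geq1$ into Theorem~\ref{main} with the exponent $\tau+(1-\tau)/\gamma$. Thus $\gamma=2$ would give a constant close to $4.7$, and $\gamma=1+o(1)$ would give the constant $3$. It would be enough to find line density $\alpha^{3+o(1)}$ instead of $\alpha^3/2$, and our proof makes no use of this freedom. The question of Fox and Pham for all densities would have a positive answer if one could find line density $\gg_\eps\alpha^{3+\eps}$ in an affine subspace of codimension $O_\eps(\log(2/\alpha))$, for every $\eps>0$. We do not know whether this is possible.

\begin{thebibliography}{99}

\bibitem{Arikan} E.~Ar{\i}kan, \emph{Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels}, IEEE Trans. Inform. Theory 55 (2009), 3051--3073.

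\bibitem{BS1} T.~F. Bloom and O.~Sisask, \emph{The Kelley--Meka bounds for sets free of three-term arithmetic progressions}, Essential Number Theory 2 (2023), 15--44.

\bibitem{BS2} T.~F. Bloom and O.~Sisask, \emph{An improvement to the Kelley--Meka bounds on three-term arithmetic progressions}, arXiv:2309.02353.

\bibitem{CZ} A.~Cohen and D.~Zakharov, \emph{Moderate-doubling sets in $\F_2^n$ intersect subspaces}, arXiv:2512.19884.

\bibitem{CLP} E.~Croot, V.~F. Lev and P.~P. Pach, \emph{Progression-free sets in $\mathbb{Z}_4^n$ are exponentially small}, Ann. of Math. 185 (2017), 331--337.

\bibitem{EG} J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. 185 (2017), 339--343.

\bibitem{FL} J.~Fox and L.~M. Lov\'asz, \emph{A tight bound for Green's arithmetic triangle removal lemma in vector spaces}, Adv. Math. 321 (2017), 287--297.

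\bibitem{FP} J.~Fox and H.~T. Pham, \emph{Popular progression differences in vector spaces II}, Discrete Analysis 2019:16.

\bibitem{FY} B.~Frederickson and L.~Yepremyan, \emph{Vector space Ramsey numbers and weakly Sidorenko affine configurations}, arXiv:2308.13489.

\bibitem{GGMT1} W.~T. Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.

\bibitem{GGMT2} W.~T. Gowers, B.~Green, F.~Manners and T.~Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{Green} B.~Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. 15 (2005), 340--376.

\bibitem{KK} N.~H. Katz and P.~Koester, \emph{On additive doubling and energy}, SIAM J. Discrete Math. 24 (2010), 1684--1693.

\bibitem{KM} Z.~Kelley and R.~Meka, \emph{Strong bounds for 3-progressions}, Proceedings of FOCS 2023, 933--973.

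\bibitem{Rag} R.~Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.

\bibitem{Sanders} T.~Sanders, \emph{On a nonabelian Balog--Szemer\'edi-type lemma}, J. Aust. Math. Soc. 89 (2010), 127--132.

\end{thebibliography}

\end{document}
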